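# The Soul Conjecture in Alexandrov Geometry for Souls of Codimension Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a complete non-compact Alexandrov space of non-negative curvature whose soul $S$ has codimension at most two. We prove that the Sharafutdinov retraction $X\to S$ is a submetry, and hence that $S$ is a point if the curvature is positive on an open set. There is no restriction on the dimension, the local topology or the boundary of $X$. In codimension two we also show that the retraction is the nearest point projection, and that either $X$ is covered by rays from $S$, or $X$ admits a submetry with finite fibers onto the product of $S$ and a surface.

## 0. Introduction

This paper settles the Soul Conjecture for Alexandrov spaces of any dimension whose soul has codimension at most two.

The model is the following result of Cheeger–Gromoll, Sharafutdinov and Perel'man ([CG], [Sh], [Per1]).

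**Theorem 0.1.** *A complete non-compact Riemannian manifold $M$ of non-negative sectional curvature is diffeomorphic to the normal bundle of a compact totally convex submanifold $S$, its soul. There is a distance non-increasing retraction $\pi:M\to S$. It is the nearest point projection and a Riemannian submersion. If all sectional curvatures at some point are positive, then $S$ is a point.*

The soul and the Sharafutdinov retraction $\pi$ also exist in Alexandrov geometry ([Per2]). There the role of a Riemannian submersion is played by a submetry, a map sending every closed ball onto the closed ball of the same radius about the image of its center. The following conjecture goes back to [Per1] (cf. [Li], [LR]).

**Conjecture 0.2.** Let $X$ be a complete non-compact Alexandrov space of non-negative curvature with a soul $S$. Then $\pi:X\to S$ is a submetry. In particular, $S$ is a point if the curvature is positive on an open set.

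The conjecture is known in the following cases.

(0.3.1) ([SY]) $S$ has dimension or codimension $1$.

(0.3.2) ([Li]) $S$ has codimension $2$ and $X$ is topologically nice, that is, its iterated spaces of directions are topological spheres.

(0.3.3) ([RW]) $\dim X=4$ and $\partial X=\emptyset$.

(0.3.4) ([LR]) At some regular point of $S$, every normal direction is tangent to a ray.

Let $f$ be the concave Busemann function from which $S$ is constructed. A *ray* will mean a unit speed curve $\gamma:[0,\infty)\to X$ along which $f$ decreases at unit rate. We write $\mathcal F_A$ for the union of the rays issuing from a set $A$. Our main results are as follows.

**Theorem A.** *Let $X$ be a complete non-compact Alexandrov $n$-space of curvature $\ge 0$, with or without boundary, and let $S$ be a soul with $\dim S\ge n-2$. Then:*

(A1) *The Sharafutdinov retraction $\pi:X\to S$ is a submetry.*

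(A2) *If the curvature has a positive lower bound on a non-empty open set, then $S$ is a point.*

**Theorem B.** *Let $X$ be as in Theorem A, with $\dim S=n-2$. Then:*

(B1) *$|xq|^2=|xS|^2+|\pi(x)q|^2$ for all $x\in X$ and $q\in S$. In particular, $\pi(x)$ is the unique point of $S$ nearest to $x$.*

(B2) *Either $X=\mathcal F_S$, or there are an Alexandrov surface $Y$ of curvature $\ge0$ and a map $\theta:X\to Y$, having $S$ as a fiber, such that $(\pi,\theta):X\to S\times Y$ is a submetry with finite fibers.*

Theorem A contains (0.3.2) and, together with (0.3.1), also (0.3.3). Rong and Wang announced in [RW, Remark 10.6] that they intended to extend their theorem to codimension two in higher dimensions; we know of no published proof. Statement (B2) is a counterpart of Walschap's rigidity theorem [Wa]. Li and Rong [LR] extended that theorem to topologically nice spaces, for which the universal cover splits in the second alternative. We do not prove Conjecture 0.2 in codimension $\ge3$. The first case left open is $\dim X=5$, $\dim S=2$.

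The proofs of (0.3.2) and (0.3.3) follow one plan. By the flat strips of Shioya–Yamaguchi, $\pi$ is a submetry on $\mathcal F_S$. The function $d(\cdot,\mathcal F_S)$ is concave off $\mathcal F_S$, so its gradient flow carries the levels of $f|_{\mathcal F_S}$ across $X$ without increasing distances. In [Li] these levels are copies of $S$, and a degree argument shows that they cannot shrink. Moving a soul in this way is also the method of [Yi] and [Wo]. In general the levels are branched covers of $S$, and [RW] handles them with the topology of the $2$-sphere. In higher dimensions the degree may give no information.

**Example 0.4.** Let $P$ be the double of $[-1,1]\times[0,\infty)$. Let $\mathbb Z_2$ exchange its two halves and act on $\mathbb S^3$ by $\operatorname{diag}(1,-1,-1,-1)$. The soul of $(\mathbb S^3\times P)/\mathbb Z_2$ is the suspension of $\mathbb RP^2$, which is not orientable. The levels of $f$ in $\mathcal F_S\setminus S$ are copies of $\mathbb S^3$, and they map to $S$ with degree $0$ modulo $2$.

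Our approach is to cut the space along the rays and treat each piece as a new space with its own soul. The new soul absorbs the branching, so that only maps homotopic to the identity occur. Since the cut has to be repeated, we work with *soul triples* $(Z,f,g)$, which record the data of the soul construction in codimension two. A *section* is a set $A$ mapped isometrically onto $S$ by $\pi$. A *sector* at $A$ is a component of $Z\setminus\mathcal F_A$ lying below $A$. Precise definitions are in Section 1.

**Theorem 0.5.** *Let $W$ be a sector at a section $A$ of a soul triple $(Z,f,g)$. Let $Z_1$ be the completion of $W$ in its length metric, and let $j:Z_1\to Z$ extend the inclusion. Then:*

(0.5.1) *With $f_1=f\circ j$ and a suitable $g_1$, $(Z_1,f_1,g_1)$ is a soul triple with soul $S_1=j^{-1}(A)$.*

(0.5.2) *$\kappa=\pi\circ j|_{S_1}:S_1\to S$ is a submetry, and the retraction $\pi_1$ of $Z_1$ satisfies $\pi\circ j=\kappa\circ\pi_1$.*

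(0.5.3) *$\mathcal F_{S_1}=Z_1\setminus W$, and $d(\cdot,\mathcal F_{S_1})=d(\cdot,\mathcal F_A)\circ j$ is concave on all of $Z_1$.*

A loop in $S_1$ may still exchange the two sides of the sector, as in Example 0.4. In that case we can cut closer to a given point.

**Theorem 0.6.** *Let $(Z,f,g)$ be a soul triple such that $d=d(\cdot,\mathcal F_S)$ is concave on all of $Z$, and let $d(z)>0$. Then one of the following holds.*

(0.6.1) *$z$ lies on a section.*

(0.6.2) *There are $\epsilon>0$, a section $A\subset\{d\ge\epsilon\}$ and a sector $W$ at $A$ with $z\in W\subset\{d>\epsilon\}$.*

If (A1) failed at $z$, then cutting as close to $z$ as possible would at least double the volume of the soul. A volume comparison shows that this cannot be repeated indefinitely.

For Theorem B, call a pair $x,x'\in X$ *horizontal* if $|xx'|=|\pi(x)\pi(x')|$. Call a set *invariant* if it contains both points of every horizontal pair that it meets. Let $L(x)$ be the smallest closed invariant set containing $x$. These sets correspond to the closures of Wilking's dual leaves ([Wi]).

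**Theorem 0.7.** *If $\dim S=n-2\ge1$, then the Hausdorff distance between $L(x)$ and $L(z)$ is at most $|xz|$ for all $x,z\in X$.*

Section 1 collects definitions and known results. Section 2 constructs flat strips over complete geodesics of $S$, and Section 3 uses them to prove concavity without analyzing singular spaces of directions. Theorem 0.5 is proved in Section 4, Theorems 0.6 and A in Section 5, and Theorems 0.7 and B in Section 6.

The following notation is used throughout.

- $\operatorname{Alex}^n(0)$: complete Alexandrov $n$-spaces of curvature $\ge0$, boundary allowed.
- $|xy|$ and $|xA|=d(x,A)$: distances; $B_r(\cdot)$: the closed $r$-neighborhood.
- *Short*: distance non-increasing.
- $T_y$: the tangent cone at $y$, with distance $|v-w|$ and $\langle v,w\rangle=|v||w|\cos\angle(v,w)$.
- $\log_yz$: the initial velocity of a minimal geodesic from $y$ to $z$ parametrized on $[0,1]$.
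- $D_yu$: the differential of a function $u$ at $y$.

## 1. Preliminaries

Standard facts are taken from [AKP], [BGP] and [Pet]. Throughout, $Z\in\operatorname{Alex}^n(0)$.

### a. Comparison and gradient flows

A *geodesic* is a locally minimizing curve of constant speed. It is *complete* if it is defined on $\mathbb R$. Geodesics do not branch. For a geodesic $c$ from $y$, the function $|zc(s)|^2-|c^+(0)|^2s^2$ is concave. Hence, whether or not $c$ is minimal,
$$|z\,c(1)|\le|\log_yz-c^+(0)|.\tag{1.1}$$
In particular, $\log_y$ does not decrease distances. On $B_r(y)$ it distorts them by $o(r)$.

Fix $x\in Z$. Almost every point is interior to a minimal geodesic from $x$ ([OS]). Contracting minimal geodesics from $x$ by a factor $\lambda$ multiplies distances by at least $\lambda$. So, by Fubini's theorem, for almost every $z$ the minimal geodesic $[xz]$ meets a given null set in a set of length zero.

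A locally Lipschitz function is *concave* if it is concave along the geodesics in its domain. A short concave function $u$ on $Z$ has a gradient flow consisting of short maps, and its gradient curves satisfy
$$\frac{d^+}{dt}u(x_t)=|\nabla_{x_t} u|^2\le1,\qquad \frac{d^+}{dt}\,\frac{|x_tz|^2}{2}\le u(x_t)-u(z).\tag{1.2}$$
Thus $u(x_t)\to\sup u$, and $x_t$ converges to a maximum point if there is one. A curve of speed $\le 1$ along which $u$ increases at unit rate is a gradient curve.

### b. Compact spaces without boundary, and submetries

Let $S\in\operatorname{Alex}^m(0)$ be compact with $\partial S=\emptyset$ and $m\ge1$.

**Lemma 1.1.** *A short map $S\to S$ homotopic to the identity is an isometry.*

*Proof.* The space $S$ has a $\mathbb Z_2$-fundamental class, which is non-zero in the local homology at every manifold point ([GP], [Mi]). Such points are dense, so the map is onto. A surjective short self-map of a compact metric space is an isometry. ∎

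**Theorem 1.2** ([KLP, Theorem 1.6] and [BMS]). *On an Alexandrov space without boundary, almost every tangent vector is the initial velocity of an infinite geodesic, and the geodesic flow preserves the Liouville measure.*

The Liouville measure of the unit tangent bundle of $S$ is finite, so almost all of these geodesics also extend backwards for all time. Call $p\in S$ *good* if $T_pS=\mathbb R^m$ and the velocities of complete geodesics through $p$ are dense in $T_pS$. Good points are dense. A concave function on $S$ is constant along complete geodesics, so every good point is a maximum point, and the function is constant.

**Lemma 1.3.** *Let $F$ be a submetry between Alexandrov spaces of the same dimension. If some fiber has at least $N$ points, then $\operatorname{vol}F^{-1}(B)\ge N\operatorname{vol}B$ for every ball $B$ in the target.*

*Proof.* Suppose that $F^{-1}(q)$ contains $N$ points. The lifts from these points of a minimal geodesic issuing from $q$ cannot meet at an interior point, since geodesics do not branch. So almost every fiber has at least $N$ points, and the area inequality for short maps applies. ∎

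### c. Rays, soul triples and sectors

We say that $f:Z\to\mathbb R$ is *of Busemann type* if it is short and concave, its superlevel sets are compact, and a ray of $f$ issues from every point. A ray is minimizing, and read backwards it is a gradient curve of $f$. If $A$ is compact, then $\mathcal F_A$ is closed.

Let $R_y$ be the compact set of directions of rays from $y$. On $\{f\ge c\}$, the function $f-c$ is the distance from $f^{-1}(c)$. So the first variation formula gives
$$f(z)=f(y)+D_yf(\log_yz)+o(|yz|),\qquad D_yf(v)=-\max_{\eta\in R_y}\langle v,\eta\rangle.\tag{1.3}$$
By (1.2), along a gradient curve of $f$ the quantity $|x_tz|^2-(f(z)-f(x_t))^2$ does not increase as long as $f(x_t)\le f(z)$. Since the flow is short, any two rays issuing from one level of $f$ satisfy
$$|\gamma(s)\gamma'(t)|^2\ge|\gamma(0)\gamma'(0)|^2+(s-t)^2.\tag{1.4}$$

**Definition 1.4.** A *soul triple* $(Z,f,g)$ consists of $Z\in\operatorname{Alex}^n(0)$, a function $f$ of Busemann type with maximum set $C$, and a short concave function $g$ on $C$. The maximum set $S$ of $g$, called the *soul*, is required to have empty boundary and dimension $m=n-2\ge1$. The *retraction* $\pi:Z\to S$ is the limit of the flow of $f$, followed by the limit of the flow of $g$ in $C$.

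If $X$ has a soul of dimension $n-2\ge1$, then the soul construction has at most two steps, because each step lowers the dimension. It therefore gives a soul triple, with $g=d(\cdot,\partial C)$ or $g=0$, and $\pi$ is the Sharafutdinov retraction.

In any soul triple, $\pi$ is short and constant along both flows. The argument for (1.4) gives
$$|xz|^2\ge|\pi(x)\pi(z)|^2+(f(x)-f(z))^2,\tag{1.5}$$
and the same inequality holds on $C$ with $g$ in place of $f$.

A *section* is a set $A\subset Z$ such that $\pi|_A$ is an isometry onto $S$. Concave functions are constant on sections, and Hausdorff limits of sections are sections. Since $\pi$ is short, Lemma 1.1 has the following consequence.

**Lemma 1.5.** *If $h_t:A\to Z$ is a homotopy through short maps, starting at the inclusion of a section, then each $h_t(A)$ is a section.*

A *sector* at a section $A$ is a component $W$ of $Z\setminus\mathcal F_A$ such that
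$$f\le f(A)\ \text{ on } W,\qquad g\le g(A)\ \text{ on } W\cap C.\tag{1.6}$$
The second condition makes sense because, if $W$ meets $C$, the first forces $A\subset C$. Every component of $Z\setminus\mathcal F_S$ is a sector.

## 2. Flat Strips over Complete Geodesics

In Sections 2 and 3 we fix the following data:

- a function $f$ of Busemann type on $Z$;
- a compact space $S\in\operatorname{Alex}^m(0)$ without boundary, $m\ge1$;
- a compact set $A\subset Z$ on which $f$ is constant;
- a submetry $\rho:A\to S$, where $A$ has the restricted metric.

Put $\mathcal F=\mathcal F_A$ and $d=d(\cdot,\mathcal F)$.

A geodesic $\alpha$ of $S$ lifts, with the same speed, through any point of $A$ over it. To see this, lift the vertices of finer and finer subdivisions and apply the Arzelà–Ascoli theorem. Since $\rho$ is short, the lift is a geodesic of $Z$, minimal wherever $\alpha$ is. We call it a *horizontal geodesic*, or a *horizontal segment* if $\alpha$ is minimal.

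**Lemma 2.1.**

(2.1.1) *If $y\in A$ and $p=\rho(y)$ is good, then there is a splitting $T_y=T_pS\times V_y$ with the following property. A horizontal geodesic from $y$, over a geodesic with initial velocity $a$, has initial velocity $(a,0)$.*

(2.1.2) *For every horizontal segment $c:[0,1]\to A$ there are complete horizontal geodesics $c_i$ with $c_i(0)\to c(0)$ and $c_i(1)\to c(1)$.*

(2.1.3) *If moreover $|z\,c(0)|=|zA|$, then $|z\,c(1)|^2\le|z\,c(0)|^2+|c(0)c(1)|^2$.*

*Proof.* Let $\tilde a,\tilde b$ be the velocities at $y$ of horizontal geodesics over geodesics with velocities $a,b$. Then $|\tilde a|=|a|$, $|\tilde b|=|b|$ and, since $\rho$ is short, $\langle\tilde a,\tilde b\rangle\le\langle a,b\rangle$. If the second geodesic is complete, then $\tilde b$ lies in the Euclidean factor of $T_y$, and reversing that geodesic gives equality. Such $b$ are dense, so $b\mapsto\tilde b$ extends to an isometry of $T_pS$ onto a factor of $T_y$. The component of any $\tilde a$ in this factor is $a$. Since $|\tilde a|=|a|$, (2.1.1) follows.

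If $\rho(c(0))$ is good, then (2.1.2) follows from (2.1.1) and (1.1). In general, fix $s\in(0,1)$ and good points $p_i\to\rho(c(0))$. Take horizontal segments from $c(s)$ to points $y_i$ over $p_i$. Any limit of these segments forms a minimal geodesic together with $c|_{[s,1]}$, because $\rho$ is short. As geodesics do not branch, $y_i\to c(0)$. Apply the first case to the segments $[y_i\,c(s)]$ and let $s\to1$.

For (2.1.3), let $\ell_i$ be the speed of $c_i$. By the construction we may assume $\ell_i\to|c(0)c(1)|$. There are numbers $\beta_i$ such that
$$|zA|^2\le|z\,c_i(s)|^2\le|z\,c_i(0)|^2+\beta_is+\ell_i^2s^2\qquad\text{for all } s\in\mathbb R.$$
Since $|z\,c_i(0)|\to|zA|$, we have $\beta_i\to0$. Now take $s=1$. ∎

Two rays $\gamma,\gamma'$ from $A$ are *parallel* if
$$|\gamma(s)\gamma'(t)|^2=|\rho(\gamma(0))\rho(\gamma'(0))|^2+(s-t)^2\qquad\text{for all } s,t\ge0.$$
The next lemma is a version of the flat strip lemma of [SY].

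**Lemma 2.2.** *Let $x,x'$ be the ends of a horizontal segment. Every ray $\gamma$ from $x$ is parallel to some ray from $x'$.*

*Proof.* Put $h=|xx'|$. By (2.1.3) and (1.4), $|\gamma(T)x'|^2=T^2+h^2$ for all $T$. Let $\gamma_T$ be a unit speed minimal geodesic from $x'$ to $\gamma(T)$. Since
$$f(\gamma_T(t))\le f(x')-T+\sqrt{T^2+h^2}-t,$$
a subsequence converges, as $T\to\infty$, to a ray $\gamma'$. Apply the first variation formula in both directions along $\gamma$. It shows that the angle between $\gamma$ and $\gamma_T$ at $\gamma(T)$ equals the corresponding angle of the Euclidean right triangle with legs $T$ and $h$. Hinge comparison at $\gamma(T)$ gives, in the limit, $|\gamma(s)\gamma'(t)|^2\le h^2+(s-t)^2$. The opposite inequality is (1.4). ∎

Let $A_t$ be the set of points $\gamma(t)$, where $\gamma$ is a ray from $A$. By (1.4) and Lemma 2.2, $\gamma(t)\mapsto\rho(\gamma(0))$ is a submetry $A_t\to S$. Hence (2.1.1) provides a splitting $T_y=\mathbb R^m\times V_y$ at every $y\in\mathcal F$ lying over a good point.

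A *strip* over a unit speed geodesic $\alpha$ of $S$ is a family of rays $\gamma_u$ from $A$ such that $\rho(\gamma_u(0))=\alpha(u)$, and $\gamma_u,\gamma_v$ are parallel whenever $\alpha|_{[u,v]}$ is minimal. Subdivision, the Arzelà–Ascoli theorem and (1.4) give:

(2.1) *Suppose that a closed family of rays from $A$ contains, with each ray, a parallel ray over every point of $S$. Then each member extends, within the family, to a strip over any geodesic through its base point.*

By Lemma 2.2, this applies to the family of all rays from $A$.

**Lemma 2.3.** *Let $\gamma$ be a ray from $A$ over a good point, let $t\ge0$, and put $y=\gamma(t)$ and $\eta=\gamma^+(t)$. Then $\eta\in V_y$, and the following hold for $s\ge-t$.*

(2.3.1) *In a strip over $\alpha$ with $\gamma_0=\gamma$, the straight segment from $y$ to $\gamma_u(t+s)$ is a geodesic with initial velocity $(u\alpha^+(0),s\eta)$. In particular, the strip is determined by $\gamma$ and $\alpha$.*

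(2.3.2) *If $\log_yz=(a,w)$, then $d(z)\le|w-s\eta|$.*

*Proof.* For a strip, the map $(u,t)\mapsto\gamma_u(t)$ locally preserves distances. Strips over complete geodesics show that $\eta$ is orthogonal to a dense subset of $\mathbb R^m\times\{0\}$, so $\eta\in V_y$. The points $(b,0)$ and $(0,s\eta)$ have a unique midpoint in $\mathbb R^m\times V_y$, and this gives (2.3.1). Thus, for a dense set of $b\in\mathbb R^m$, there is a geodesic $[0,1]\to\mathcal F$ with initial velocity $(b,s\eta)$. Apply (1.1) and let $b\to a$. ∎

**Lemma 2.4.** *Assume that $\rho$ is an isometry. Let $y\in A$ lie over a good point, let $W$ be a component of $Z\setminus\mathcal F$, and let $z\in W$. Let $N$ be the set of unit vectors of $V_y$.*

(2.4.1) *Every minimal geodesic from $y$ to $z$ lies in $W\cup\{y\}$.*

(2.4.2) *If $\log_yz=(a,w)$, then $w\neq0$, and $w/|w|$ lies in a component $J$ of $N\setminus R_y$. If $f\le f(A)$ on $W$, then every point of $J$ is within $\frac\pi2$ of $R_y$.*

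*Proof.* Let $K$ be the product of $\mathbb R^m$ with the cone over $R_y$. By (2.3.2), $\log_yz\notin K$. This is the first assertion of (2.4.2).

Any two points of $A$ are joined by a horizontal segment. So each point of $\mathcal F$ lies in a strip over a minimal geodesic, one side of which starts at $y$. By (2.3.1), the point is joined to $y$ by a minimal geodesic with initial velocity in $K$. On the other hand, an interior point of $[yz]$ is joined to $y$ by only one minimal geodesic. This proves (2.4.1).

It also follows that, under blow-up at $y$, all limit points of $\mathcal F$ lie in $K$. For $v\in J$, join $(a,w)$ to $(0,v)$ by a path in $T_y\setminus K$. For small $r$, approximate this path by a broken geodesic at scale $r$. The broken geodesic avoids $\mathcal F$, and joins a point of $[yz]$ to a point $x_r$ with $|\log_yx_r-(0,rv)|=o(r)$. So $x_r\in W$. If $f\le f(A)$ on $W$, then $D_yf(0,v)\le0$, and (1.3) completes the proof. ∎

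## 3. The Concavity of $d(\cdot,\mathcal F_A)$

When $A$ is the soul of a space without boundary, (3.1.2) below is [RW, (0.6.1)]; see also [Li]. We need the more general statement, and our proof is different.

**Proposition 3.1.** *Assume $m=n-2$. Let $c$ be a geodesic in a component $W$ of $Z\setminus\mathcal F$. Then $d\circ c$ is concave in each of the following cases.*

(3.1.1) *$d<d(\cdot,A)$ along $c$.*

(3.1.2) *$\rho$ is an isometry and $f\le f(A)$ on $W$.*

*Proof.* We may assume that $c$ is minimal and has unit speed. The function $\phi=d\circ c$ is semiconcave. It therefore suffices to show that $\phi''\le0$ at each point where $\phi$ has a second order expansion. Let $0$ be such a point, and let $y_0\in A_t$ be a point of $\mathcal F$ nearest to $c(0)$.

The function $|y_0c(\tau)|^2-\tau^2$ is concave, and $|y_0c(\tau)|\ge\phi(\tau)$ with equality at $0$. Hence $|y_0c(\tau)|^2\le\phi(0)^2+2\phi(0)\phi'(0)\tau+\tau^2$. Define $e(\tau)\ge0$ by $e(\tau)^2=|y_0c(\tau)|^2-\phi(\tau)^2$. Then
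$$e(\tau)^2\le\lambda\tau^2+o(\tau^2),\qquad\lambda=1-\phi'(0)^2-\phi(0)\phi''(0).\tag{3.1}$$

Fix a small $\tau>0$. Choose $y\in A_t$ over a good point and very close to $y_0$. Consider the three vectors $\log_yc(\sigma)$, $\sigma\in\{-\tau,0,\tau\}$.

*Claim.* Two of them, say $\log_yc(\tau_i)=(a_i,w_i)$ for $i=1,2$, admit numbers $s_i,b_i$ such that
$$|w_i|^2=s_i^2+b_i^2,\qquad b_i\ge\phi(\tau_i),\qquad|w_1-w_2|^2\le(|s_1|+|s_2|)^2+(b_1-b_2)^2.$$

Assume the claim. Then $|a_i|^2+s_i^2\le|y\,c(\tau_i)|^2-\phi(\tau_i)^2$ and $\phi(\tau_i)\le b_i\le|y\,c(\tau_i)|$. Let $y\to y_0$ along a sequence for which the pair $\tau_1,\tau_2$ stays the same. Since $\log_y$ does not decrease distances, we obtain
$$(\tau_1-\tau_2)^2\le\big(e(\tau_1)+e(\tau_2)\big)^2+\big(|\phi(\tau_1)-\phi(\tau_2)|+O(\tau^2)\big)^2.$$
For each of the three possible pairs, $|\tau_1|+|\tau_2|=|\tau_1-\tau_2|\ge\tau$. Divide by $(\tau_1-\tau_2)^2$ and let $\tau\to0$. By (3.1) we get $1\le\lambda+\phi'(0)^2$, that is, $\phi''(0)\le0$.

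It remains to verify the claim. Let $(a,w)=\log_yc(\sigma)$ be any of the three vectors. By (2.3.2), $\phi(\sigma)\le|w|\le|y\,c(\sigma)|$, so $|w|^2-\phi(\sigma)^2$ is as small as we wish.

*Case 1: $t>0$.* Here $V_y$ is a plane or a half-plane containing the line $\mathbb R\eta$, where $\eta$ is the direction of the ray through $y$. Write $w=(s,\pm b)$, where $s$ is the coordinate along this line and $b\ge0$. If $s<-t$, then (2.3.2) gives $\phi(\sigma)^2\le(s+t)^2+b^2\le|w|^2-t^2$, which is impossible. So $s\ge-t$, and (2.3.2) gives $\phi(\sigma)\le b$. Two of the three vectors $w$ lie on the same side of the line, and these satisfy the claim.

*Case 2: $t=0$.* This occurs only under (3.1.2). Here $N$ is a circle of length $\le2\pi$ or a segment of length $\le\pi$. Let $J$ be as in (2.4.2), and let $\vartheta\le\frac\pi2$ be the distance from $w/|w|$ to $R_y$. Put $s=|w|\cos\vartheta$ and $b=|w|\sin\vartheta$. By (2.3.2), $\phi(\sigma)\le b$. Hence $s$ is small, and $\vartheta>\frac\pi3$.

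Thus $J$ occupies more than a third of $N$, and two of the three vectors determine the same $J$. Every point of $J$ is within $\frac\pi2$ of $R_y$, so the angle between these two vectors is at most $\pi-\vartheta_1-\vartheta_2$. Therefore $|w_1-w_2|$ is at most the Euclidean distance from $(s_1,b_1)$ to $(-s_2,b_2)$. ∎

## 4. Proof of Theorem 0.5

**Lemma 4.1.** *Let $W$ be a component of the complement of a non-empty closed set $\mathcal F\subset Z$, and suppose that $d=d(\cdot,\mathcal F)$ is concave on $W$. Then any two points of $W$ are joined by a shortest path in $W$, and the completion of $W$ in its length metric belongs to $\operatorname{Alex}^n(0)$.*

*Proof.* The set $W_\epsilon=W\cap\{d\ge\epsilon\}$ is closed in $Z$. It contains every minimal geodesic of length $<\epsilon$ between two of its points. Given $x,x'\in W$, for all small $\epsilon$ there is a shortest path between them in $W_\epsilon$. This path is a geodesic of $Z$, so $d\ge\min\{d(x),d(x')\}$ along it. Its length is therefore independent of $\epsilon$, and it is a shortest path in $W$.

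With the metric inherited from the length metric of $W$, each non-empty $W_\epsilon$ is thus a complete geodesic space which locally has curvature $\ge0$. By the globalization theorem, it satisfies the quadruple comparison globally. Any four points of $W$ lie in some $W_\epsilon$. So the completion has curvature $\ge0$, and its dimension is that of its open subset $W$. ∎

*Proof of Theorem 0.5.* Put $\mathcal F=\mathcal F_A$, $d=d(\cdot,\mathcal F)$ and $d_1=d\circ j$.

*Step 1: the space $Z_1$.* By (3.1.2) and Lemma 4.1, $Z_1\in\operatorname{Alex}^n(0)$. The map $j$ is short, and $W=\{d_1>0\}$. An interior subsegment of a minimal geodesic of $Z_1$ is the only minimal geodesic between its ends, so it is a limit of shortest paths of $W$. Hence $f_1$ and $d_1$ are concave on $Z_1$. Minimal geodesics from points of $W$ to $\mathcal F$ lift to $Z_1$, so $d_1=d(\cdot,Z_1\setminus W)$. Moreover:

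(4.1) *For $x\in Z_1$ and $y\in A$ there is $\bar y\in j^{-1}(y)$ with $|x\bar y|=|j(x)y|$.*

Indeed, this follows from (2.4.1) when $x\in W$ and $\pi(y)$ is good. The general case follows by taking limits.

*Step 2: $f_1$ is of Busemann type.* Suppose that a ray from $x\in W$ meets a ray from $A$. Read backwards from the common point, both are the same gradient curve. Since $f(x)\le f(A)$, this gives $x\in\mathcal F$, a contradiction. So rays from $W$ stay in $W$ and are rays of $f_1$. By taking limits, a ray issues from every point of $Z_1$.

Suppose that $\{f_1\ge c\}$ is not compact. Lowering $c$, we may assume that it contains a point $x\in W$. Being convex, it contains a minimizing half-line from $x$. Along this half-line $d_1$ is concave and non-negative, so $d_1\ge d(x)$. The half-line therefore stays in the compact set $W\cap\{d\ge d(x),\ f\ge c\}$, which is absurd.

*Step 3: the function $g_1$.* By (1.6) and (4.1), $\max f_1=f(A)$. A point of $W$ with $f=f(A)$ is a local maximum of $f$, so it belongs to $C$. The maximum set of $f_1$ is therefore $C_1=S_1\cup(W\cap C)$.

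If $W\cap C=\emptyset$, put $g_1=0$. Otherwise $C_1=j^{-1}(C)$, and we put $g_1=g\circ j$. In this case $W\cap C$ is dense in $C_1$, by concavity of $d_1$, so $g_1$ is concave as in Step 1. By (1.6), $g_1\le g(A)$. A point of $W\cap C$ with $g=g(A)$ would be a local maximum of $g$. It would then lie in $S$ and force $A=S$, contrary to $W\cap A=\emptyset$. In both cases, the maximum set of $g_1$ is $S_1$. In particular, $S_1$ is compact and convex, and $\pi_1$ is defined.

*Step 4: proof of (0.5.2) and (0.5.3).* By (4.1), $\kappa$ is a submetry. Let $x\in Z_1\setminus W$, so that $j(x)=\gamma(t)$ for a ray $\gamma$ from $A$. By (4.1), there is a minimal geodesic of length $t$ from $x$ to $S_1$, and $f_1$ increases along it at unit rate. Its reverse, continued by a ray from $x$, is a ray. Hence $x\in\mathcal F_{S_1}$. Conversely, $j$ maps rays from $S_1$ to rays from $A$. This proves (0.5.3).

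The geodesic just found is the gradient curve of $f_1$ from $x$, and $j$ maps it to a gradient curve of $f$. Inside $W$, the gradient curves of $f_1$ and $g_1$ are those of $f$ and $g$. Both flows of $Z_1$ fix $S_1$. So $\pi\circ j$ is constant along them, and $\pi\circ j=\kappa\circ\pi_1$.

*Step 5: $\dim S_1=m$ and $\partial S_1=\emptyset$.* We first observe:

(4.2) *If $\eta$ is the direction of a ray from $x\in S_1$, then no neighborhood of $\eta$ in $T_xZ_1$ is isometric to an open subset of $\mathbb R^n$.*

Otherwise the non-negative concave function $D_xd_1$, which vanishes at $\eta$, would vanish near $\eta$ and hence everywhere. Then $x$ would be a maximum point of $d_1$, which is false.

Put $k=\dim S_1$. Since $\kappa$ is short and onto, $k\ge m$. At a regular point $x$ of $S_1$ we have $T_xZ_1=\mathbb R^k\times V$, where $\mathbb R^k=T_xS_1$. By (1.3), ray directions lie in $V$. Then (4.2) forces $\dim V\ge2$, and so $k=m$.

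Apply (2.1.1) to $\kappa$. At each $x\in S_1$ over a good point, $T_xS_1=\mathbb R^m$, and the velocities of complete geodesics of $S_1$ are dense in it. Such points are dense in $S_1$, because $\kappa$ is open. Hence every concave function on $S_1$ is constant. The distance from a non-empty boundary would be concave ([Per2]) and non-constant. So $\partial S_1=\emptyset$, and (0.5.1) follows. ∎

## 5. Proof of Theorem 0.6 and Theorem A

*Proof of (A1) by assuming Theorem 0.6.* We may assume $\dim S\ge1$.

Suppose first that $\dim S=n-1$, and let $y\in S$ be good. Then $V_y$ is a line or a half-line. Since $D_yf\le0$, (1.3) shows that each unit vector of $V_y$ is a ray direction. So $X=\mathcal F_S$ by (2.3.2), and Lemma 2.2 gives (A1).

It remains to treat a soul triple $(Z,f,g)$. Put
$$\delta_Z(z)=\sup_{q\in S}\big(|z\,\pi^{-1}(q)|-|\pi(z)q|\big)\ge0.$$
We must show that $\delta_Z\equiv0$. This function is $2$-Lipschitz, and by Lemma 2.2 it vanishes on $\mathcal F_A$ for every section $A$. Together with (0.5.2), this gives
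$$|z\mathcal F_A|\ge\tfrac12\delta_Z(z),\qquad\delta_{Z_1}(z)\ge\delta_Z(z),\tag{5.1}$$
where $Z_1$ is the completion of any sector containing $z$.

*Claim.* If $\delta_Z(z)>0$, then $z$ lies in a sector with $\operatorname{vol}S_1\ge2\operatorname{vol}S$.

Let $\mathcal A$ be the set of sections $A$ such that $z$ lies in a sector at $A$. It contains $S$, and its members lie in the compact set $\{f\ge f(z)\}$. Suppose that $A_i\in\mathcal A$ converge to $A$. Then $A$ is a section, $z\notin\mathcal F_A$ by (5.1), and limits of points of $\mathcal F_{A_i}$ lie in $\mathcal F_A$. A path from $z$ that avoids $\mathcal F_A$ thus avoids $\mathcal F_{A_i}$ for large $i$, so (1.6) passes to the limit. Hence $A\in\mathcal A$, and $|z\mathcal F_A|\le\liminf|z\mathcal F_{A_i}|$.

We can therefore choose $A\in\mathcal A$ minimizing $|z\mathcal F_A|$. Let $W\ni z$ be the sector at $A$, with completion $Z_1$. By Lemma 1.3, it suffices to show that $\kappa$ is not injective.

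Suppose that it is. Then $\kappa$ is an isometry. By (5.1), $z$ lies on no section of $Z_1$. So (0.5.3) and Theorem 0.6 give a section $A'\subset\{d_1\ge\epsilon\}$ of $Z_1$ and a sector $W'$ at $A'$ with $z\in W'\subset\{d_1>\epsilon\}$. Regard $A'$ and $W'$ as subsets of $W\subset Z$. Since $\pi\circ j=\kappa\circ\pi_1$, the set $A'$ is a section of $Z$. The rays from $A'$ stay in $W$, so they are the same in $Z$ and in $Z_1$. The closure of $W'$ also lies in $W$. Hence $W'$ is a component of $Z\setminus\mathcal F_{A'}$, and it satisfies (1.6) in $Z$ by the definition of $f_1$ and $g_1$. Thus $A'\in\mathcal A$. But a minimal geodesic from $z$ to $\mathcal F_A$ leaves $W'$ before its end, so $|z\mathcal F_{A'}|<|z\mathcal F_A|$. This contradiction proves the claim.

Now suppose that $\delta_Z(z)=4r>0$. By (5.1) we can iterate the claim, obtaining soul triples $Z=Z_0,Z_1,Z_2,\dots$ containing $z$, with
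$$\operatorname{vol}S_i\ge2^i\operatorname{vol}S.\tag{5.2}$$
Again by (5.1), no cut meets $B_r(z)$. So this ball has the same volume $v>0$ in every $Z_i$.

The convex set $K_i=\{f_i\ge f(z)-r\}$ contains $B_r(z)$ and $S_i$. The set added in a completion is null, since it contains no interior point of a minimal geodesic from $z$. Hence $\operatorname{vol}K_i\le\operatorname{vol}K_0$. For $x\in K_i$ with $|xz|=\ell>r$, the Bishop–Gromov inequality in $K_i$, centered at $x$, gives
$$v\le\Big(1-\Big(\frac{\ell-r}{\ell+r}\Big)^n\Big)\operatorname{vol}K_0.$$
So the diameters of the spaces $S_i\in\operatorname{Alex}^m(0)$ are bounded, and hence so are their volumes. This contradicts (5.2). ∎

*Proof of (A2).* Suppose that $\dim S\ge1$, and let $U$ be the given open set. By (A1), some $x\in U$ lies over a good point, and a unit speed geodesic through $\pi(x)$ lifts to a unit speed geodesic $c$ with $c(0)=x$. By (1.5), $f$ is constant on $c$, and a ray $\gamma$ from $x$ satisfies $|\gamma(t)c(\pm t)|^2\ge2t^2$ for small $t>0$. One of the two angles between $\gamma$ and $c$ is at most $\frac\pi2$. For that angle and small $t$, hinge comparison with a sphere gives the opposite strict inequality, a contradiction. ∎

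*Proof of Theorem 0.6.* For $0<\epsilon<d(z)$, the convex set $Z^\epsilon=\{d\ge\epsilon\}$ belongs to $\operatorname{Alex}^n(0)$. Being concave and non-negative, $d$ does not decrease along rays. So $f$ is of Busemann type on $Z^\epsilon$.

Move $S$ into $Z^\epsilon$ by the flow of $d$. Then take the limit under the flow of $f|_{Z^\epsilon}$, followed by the limit under the flow of $g|_{Z^\epsilon\cap C}$ if $Z^\epsilon\cap C\neq\emptyset$. By Lemma 1.5, we obtain a section $A_\epsilon\subset Z^\epsilon$ with
$$f\le f(A_\epsilon)\ \text{ on }Z^\epsilon,\qquad g\le g(A_\epsilon)\ \text{ on }Z^\epsilon\cap C.\tag{5.3}$$
The set $\{d>0\}$ is dense in $Z$. If $C\ne S$, then $C\cap\{d>0\}=C\setminus S$ is dense in $C$. Hence (5.3) implies that $A_\epsilon\to S$ as $\epsilon\to0$.

Along some sequence $\epsilon_i\to0$, the families of rays from $A_{\epsilon_i}$ converge to a non-empty closed family $\mathcal R$ of rays from $S$. By Lemma 2.2, $\mathcal R$ satisfies the hypothesis of (2.1). Lemma 2.2 also shows that every ray from $S$ is a limit of rays from good points.

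*Case 1: some ray $\gamma$ from a good point is not in $\mathcal R$.*

At most two rays issue from a good point $p$. Indeed, the argument for (4.2) shows that their directions are boundary directions of the two-dimensional cone $V_p$.

Let $q$ be good. Take a strip from $\gamma$ over a minimal geodesic to $q$, ending in a ray $\gamma'$. If $\gamma'$ were in $\mathcal R$, then (2.1) and the uniqueness in (2.3.1) would give $\gamma\in\mathcal R$. So $\gamma'\notin\mathcal R$, and the same argument applies to every ray from a good point that is not in $\mathcal R$.

Hence each good point $q$ emits exactly one ray $\gamma_q^+\in\mathcal R$ and one ray $\gamma_q^-\notin\mathcal R$, and rays with the same sign are parallel. For each $t$ and each sign, the closure of $\{\gamma_q^\pm(t):q\text{ good}\}$ is a section. These sections cover $\mathcal F_S$. A minimal geodesic from $\mathcal F_S$ to $z$ is a gradient curve of $d$, so Lemma 1.5 gives (0.6.1).

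*Case 2: $\mathcal R$ contains all rays from good points, and hence all rays from $S$.*

Then $d(\cdot,\mathcal F_{A_{\epsilon_i}})\to d$ uniformly on compact sets. Fix $\epsilon=\epsilon_i$ with $i$ large, and write $A=A_\epsilon$ and $d'=d(\cdot,\mathcal F_A)$. We may assume that $d'(z)>0$ and
$$d'<d'(z)\quad\text{on }\{d=\epsilon,\ f\ge f(z)\}.\tag{5.4}$$
Let $W$ be the component of $z$ in $Z^\epsilon\setminus\mathcal F_A$. By (5.3) and (3.1.2), applied in $Z^\epsilon$, the function $d'$ is concave on $W$. It suffices to show that $E=W\cap\{d=\epsilon\}$ is empty. For then $W$ is a component of $Z\setminus\mathcal F_A$, and (5.3) gives (0.6.2).

Suppose that $E\neq\emptyset$. Consider the concave function
$$h=\min\{d'-d'(z),\ \mu(f-f(z))\}$$
on $W$, where $\mu>0$ is so small that $h>-d'(z)$ somewhere on $E$. The sets $W\cap\{h\ge c\}$ with $c>-d'(z)$ are compact, so $h|_E$ attains its maximum at a point $y_0$. By (5.4), $h(y_0)<0=h(z)$. Lemma 4.1 provides a geodesic in $W$ from $y_0$ to $z$. On it there are points $x$ arbitrarily close to $y_0$ with $h(x)>h(y_0)$, and necessarily $d(x)>\epsilon$.

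A minimal geodesic from $x$ to $\mathcal F_S$ crosses $\{d=\epsilon\}$ at a point $y$ with $|xy|\le|xy_0|$. If $x$ is close to $y_0$, then $[yx]\subset W$ and $y\in E$. Let $\xi$ be the direction of $[yx]$. Since $y$ is interior to a minimal geodesic from $\mathcal F_S$, we have $D_yd=\langle\cdot,\xi\rangle$. So every geodesic from $y$ that stays in $Z^\epsilon$ makes an angle $\le\frac\pi2$ with $\xi$.

This applies to a ray from $y$ and to a minimal geodesic from $y$ to $\mathcal F_A$. Hence $D_yf(\xi)\le0$ and $D_yd'(\xi)\le0$. By concavity, $h(x)\le h(y)\le h(y_0)$, a contradiction. ∎

## 6. Proof of Theorem 0.7 and Theorem B

Theorem B is trivial when $n=2$, so assume $\dim S=n-2\ge1$. By (1.5), the levels of $f$ and the soul $S$ are invariant. If $L$ is a non-empty closed invariant subset of a level, then $\pi|_L$ is a submetry by (A1). Moreover, a minimal geodesic joining a horizontal pair in $L$ is a horizontal segment in $L$. Thus Sections 2 and 3 apply to the levels of $f$ and to the sets $L(x)$. Note that $L(p)=S$ for $p\in S$.

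*Proof of Theorem B by assuming Theorem 0.7.* The set $\{z:L(z)=L(x)\}$ is invariant, and it is closed by Theorem 0.7. So it contains $L(x)$, and the sets $L(x)$ partition $X$. By Theorem 0.7 they are equidistant. The quotient map $\theta:X\to Y$ is therefore a submetry onto a non-compact Alexandrov space of curvature $\ge0$ ([BGP]), and $S=\theta^{-1}(o)$ for some $o\in Y$.

We show that $(\pi,\theta)$ is short. Given $x,z\in X$, put $\phi=d(\cdot,\pi^{-1}(\pi(z)))$ and $\psi=d(\cdot,L(z))$. Suppose that, at some point of a unit speed minimal geodesic from $x$ to $z$, both functions have negative derivatives $-\cos\alpha$ and $-\cos\beta$. Here $\alpha$ and $\beta$ are the angles with certain minimal geodesics to the two sets. The first of these is horizontal, so $\psi$ is constant along it, and it makes an angle $\ge\frac\pi2$ with the second. Thus $\alpha+\beta\ge\frac\pi2$, and $\cos^2\alpha+\cos^2\beta\le1$.

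It follows that $a\phi+b\psi$ has derivative $\ge-1$ almost everywhere along the geodesic, whenever $a,b\ge0$ and $a^2+b^2=1$. Integrating and optimizing in $a,b$, we get
$$|\pi(x)\pi(z)|^2+|\theta(x)\theta(z)|^2\le|xz|^2.\tag{6.1}$$

Next let $x\in X$ and $(q,y)\in S\times Y$. Choose $x'\in\pi^{-1}(q)$ forming a horizontal pair with $x$. Then choose $z\in\theta^{-1}(y)$ with $|x'z|=|\theta(x)y|$. By (6.1), $\pi(z)=q$. Since $x'$ is a point of $L(x)$ nearest to $z$, (2.1.3) gives $|xz|^2\le|\pi(x)q|^2+|\theta(x)y|^2$. So $(\pi,\theta)$ is a submetry. Its fiber over $(q,o)$ is $\{q\}$, and (B1) follows.

Since $S\times Y$ is a short image of $X$, we have $\dim Y\le2$. If $\dim Y=2$, then the proper map $(\pi,\theta)$ has finite fibers by Lemma 1.3. Suppose that $\dim Y=1$. The set $S$ has codimension two, so it does not separate $X$. Hence $Y$ is a half-line with endpoint $o$, and $f$ depends only on $d(\cdot,S)$. Evaluating on a ray from $S$, we find $f=\max f-d(\cdot,S)$. So every minimal geodesic from $S$ extends to a ray, and $X=\mathcal F_S$. ∎

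The proof of Theorem 0.7 rests on the following lemma.

**Lemma 6.1.** *Let $L$ be a compact subset of a level of $f$ such that $\pi|_L:L\to S$ is a submetry, and put $d=d(\cdot,\mathcal F_L)$. If $x,x'$ is a horizontal pair and $d(x)<f(L)-f(x)$, then $d(x')=d(x)$.*

*Proof.* Put $t=f(L)-f(x)$. By (2.1.2), it suffices to show that $\min\{d,t\}$ is constant on each complete horizontal geodesic $c$ in the level of $x$.

If $c$ meets $\mathcal F_L$, lift $\pi\circ c$ to $\mathcal F_L$ through the common point. Either half of $c$ forms a geodesic with the opposite half of this lift. Since geodesics do not branch, $c\subset\mathcal F_L$.

Suppose that $c$ avoids $\mathcal F_L$. Along $c$ we have $d(\cdot,L)\ge t$, so by (3.1.1) the function $d\circ c$ is locally concave wherever it is less than $t$. Hence $\min\{d,t\}\circ c$ is concave and bounded on $\mathbb R$, and so it is constant. ∎

*Proof of Theorem 0.7.*

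*Step 1: the map $x\mapsto L(x)$ is $35$-Lipschitz for the Hausdorff distance.*

Fix $y$, and let $\delta=|yz|>0$ be small. Take a ray $\gamma_z$ from $z$, and put $z_1=\gamma_z(10\delta)$. Then $|yz_1|\le11\delta$ and $f(y)-f(z_1)\ge9\delta$. By (1.3), some ray $\gamma_y$ from $y$ satisfies $\langle\log_yz_1,\gamma_y^+(0)\rangle\ge9\delta-o(\delta)$. By (1.1), $|z_1\gamma_y(10\delta)|^2\le41\delta^2+o(\delta^2)$. So, for small $\delta$,
$$|\gamma_z(10\delta)\gamma_y(10\delta)|\le7\delta.\tag{6.2}$$

Consider the points $x$ in the level of $z$ that emit a ray $\gamma$ with $|\gamma(10\delta)\mathcal F_{L(y)}|\le7\delta$. They form a closed set containing $z$. This set is invariant by Lemmas 2.2 and 6.1, so it contains $L(z)$. Each such $x$ is within $17\delta$ of a point $\gamma_0(s)$, where $\gamma_0$ is a ray from $L(y)$ and $s\le18\delta$. Hence $L(z)\subset B_{35\delta}(L(y))$.

Since (6.2) is symmetric, the same inclusion holds with $y$ and $z$ exchanged. So the pointwise Lipschitz constant is at most $35$ everywhere. As $X$ is geodesic, Step 1 follows.

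*Step 2: if $y$ is an interior point of a ray and $\delta=|yz|\to0$, then $L(z)\subset B_{\delta+o(\delta)}(L(y))$.*

Let $\Phi_t$ be the flow of $f$. It preserves horizontal pairs, so the closed set
$$G_t=\{\gamma(t):\gamma\text{ a ray}\}=\{x:f(\Phi_t(x))=f(x)+t\}$$
is invariant. Choose $t>0$ with $y\in G_{2t}$, so that $L(y)\subset G_{2t}$. The set $L=\Phi_t(L(y))$ satisfies the hypothesis of Lemma 6.1. Each of its points is interior to a ray. It therefore emits only one ray, and this ray reaches $L(y)$ at time $t$.

Put $d=d(\cdot,\mathcal F_L)$. Split off from $T_y$ the line tangent to the ray through $y$, and write $\log_yz=(s,w)$. Then $d(z)\le|w|$ by (1.1), and $f(z)=f(y)-s+o(\delta)$ by (1.3). Thus
$$d(z)^2+(f(z)-f(y))^2\le\delta^2+o(\delta^2).\tag{6.3}$$

Let $z'\in L(z)$. Then $f(z')=f(z)$, and $d(z')=d(z)$ by Lemma 6.1. A point of $\mathcal F_L$ nearest to $z'$ has the form $\gamma(t')$, where $\gamma$ is a ray from $L$ and $|t'-t|\le2\delta$. A minimal geodesic from this point to $z'$ is orthogonal to $\gamma$, so
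$$|z'\gamma(\tau)|^2\le d(z)^2+(\tau-t')^2\qquad\text{for all }\tau\ge0.$$
Take $\tau=0$ and $\tau=2t'$. As $f$ is short, we get $|f(z')-f(\gamma(t'))|\le\delta^2/2t'$. Since $f(\gamma(t'))=f(y)+t-t'$, it follows that $|t-t'|\le|f(z)-f(y)|+O(\delta^2)$. Now $\tau=t$ and (6.3) give $|z'L(y)|\le\delta+o(\delta)$, uniformly in $z'$.

*Step 3: conclusion.*

The short map $\Phi_t$ takes $G_t\cap\{f\ge c-t\}$ onto $\{f\ge c\}$. Comparing volumes and letting $t\to0$, we see that $G=\bigcup_{t>0}G_t$ has full measure.

Fix $x$, and put $u(z)=\max_{z'\in L(z)}|z'L(x)|$. Then $u(x)=0$, and $u$ is Lipschitz by Step 1. For almost every $z$, almost every point of $[xz]$ lies in $G$. By Step 2, the derivative of $u$ along such a geodesic is at most $1$ almost everywhere, so $u(z)\le|xz|$. By continuity this holds for all $z$. Exchanging $x$ and $z$ completes the proof. ∎

**Remark 6.2.** Section 2 is valid in every codimension. Proposition 3.1 is not: it uses that a strip has at most two normal sides. In higher codimension $\mathcal F_S$ need not separate $X$ even locally, and $d(\cdot,\mathcal F_S)$ need not be concave. This is why the present method does not reach the remaining cases of Conjecture 0.2.
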